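\documentclass{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\operatorname{Error}}
\newcommand{\pto}{\stackrel{\mathrm{p}}{\to}}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\Op}{O_{\mathrm{p}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the risk of principal component regression: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Xu and Hsu for the asymptotic risk of principal component regression when the number of selected variables $p$ exceeds the sample size $n$. Deleting one variable from the $n\times n$ Gram matrix yields four exact identities. The first determines the parameter in the formula, the second gives the bias, and the ratio of the other two gives the variance. The proof uses no ridge parameter and no theorem from random matrix theory; its only tools are the Sherman--Morrison formula and moments of $\chi^2$ variables. It covers polynomial and general eigenvalue decay, with or without noise. We also recover the risk for $p<n$ and the comparison of the two regimes.
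\end{abstract}

\section{Introduction}

Principal component regression (PCR) fits a linear model to the $p$ directions of largest variance among $N$ covariates. When $p$ exceeds the sample size $n$, many fits interpolate the data, and one takes the fit of least norm. For Gaussian covariates with known covariance, Xu and Hsu~\cite{XH} computed the limiting prediction error on both sides of the threshold $p=n$. Their formulas display a ``double descent''~\cite{BHMM}, and show that without noise it is better to use every variable than to stop below the threshold.

Nearly all of the work in~\cite{XH} goes into the formula for $p>n$. Two things make it delicate: the estimator has no ridge penalty, and the eigenvalues become unbounded once they are rescaled to have a limiting distribution. This paper gives a proof in which neither causes any difficulty.

\paragraph{Data model.}
We keep the setting of~\cite{XH}. Let $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ with $\lambda_1\ge\dots\ge\lambda_N>0$. The $n\times N$ design matrix $X$ has independent $\mathcal N(0,\Sigma)$ rows. Equivalently, its $j$th column is $\sqrt{\lambda_j}\,z_j$, where $z_1,\dots,z_N$ are independent $\mathcal N(0,I_n)$ vectors. The responses are $y=X\theta+w$, where $X,\theta,w$ are independent, $w\sim\mathcal N(0,\sigma^2I_n)$, $\E\theta=0$ and $\E\theta\theta^\top=I_N$.

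Subscripts $P$ and $P^c$ refer to the first $p$ and the last $N-p$ variables, and $M^+$ is the pseudo-inverse of $M$. The PCR estimator and its prediction error on a fresh observation are
\[
\hat\theta_P=X_P^+y,\qquad \hat\theta_{P^c}=0,\qquad
\Err=\sigma^2+\|\Sigma^{1/2}(\hat\theta-\theta)\|^2 .
\]
The object of study is the risk $\E_{w,\theta}[\Err]$, a random function of $X$.

\paragraph{Our results.}
We reprove Theorems~1--4 of~\cite{XH}, under the same numbers, along with their noisy versions. The main one is Theorem~\ref{thm:over}, whose general form is Theorem~\ref{thm:general}(ii). Both follow from Proposition~\ref{prop:main}. The proof of that proposition consists of the four identities \eqref{eq:first}--\eqref{eq:second} and one fourth-moment estimate.

The argument is short because we delete a \emph{variable} from the $n\times n$ Gram matrix. This matrix is invertible, so no ridge is needed. Large eigenvalues only make its inverse smaller, and they enter the identities through bounded functions, so no truncation is needed. Finally, the second inverse moment of the Gram matrix cancels from the variance, so we never compute it or differentiate an approximation.

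\paragraph{Related works.}
The proof in \cite[Appendix~B]{XH} adds a vanishing ridge and deletes an \emph{observation} from a $p\times p$ resolvent whose norm diverges. It needs the Marchenko--Pastur theorem~\cite{MP}, the description of the limiting support in~\cite{SC}, and separate estimates for the resolvent and its square. The analyses in~\cite{DW,HMRT,WX,Bach} rest on limit theorems for resolvents and assume a spectrum that is bounded above, which excludes a rescaled power law. Cheng and Montanari~\cite{CM} and Misiakiewicz and Saeed~\cite{MS} do handle power laws without a ridge, and Han and Xu~\cite{HX} describe the distribution of the interpolator. These three papers prove non-asymptotic statements for a fixed $\theta$, which we do not attempt, and their proofs are much longer. Derezi\'nski et al.~\cite{DLLM} work directly with the projection onto the row space. They approximate its expectation when $\tr\Sigma/\|\Sigma\|$ exceeds $n$ by a constant factor.

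Closest to our argument is the derivation of Simon et al.~\cite{SDKD}, which its authors present as nonrigorous. They too delete one variable and determine the unknown parameter from the fact that a projection of rank $n$ has trace $n$. They then obtain second-order quantities by differentiating the resulting approximation. The exact expression for $\psi$ in \eqref{eq:second} is due to Bartlett et al.~\cite{BLLT}, who use it for bounds up to constant factors. Deleting a rank-one term and replacing a quadratic form by a trace is the classical method of~\cite{MP,SB}. Our contribution is to close these ingredients into a complete proof with exact constants, by means of the uniform estimate in Lemma~\ref{lem:conc} and the cancellation between the two identities in \eqref{eq:second}. For $p<n$ we use the usual inverse Wishart calculation, as in~\cite{BF,XH}.

\paragraph{Notations for asymptotics.}
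Limits are taken as $N\to\infty$. We write $\pto$ for convergence in probability, and $U\simeq V$ when $U/V\pto1$. The norms $\|\cdot\|$ and $\|\cdot\|_F$ of a matrix are its operator and Frobenius norms.

\section{Analysis under polynomial eigenvalue decay}\label{sec:poly}

The assumptions for this section are as follows.
\begin{itemize}
\item[\textbf{A.1}] $\lambda_j=j^{-\kappa}$ for a fixed $\kappa>0$.
\item[\textbf{A.2}] $p,n\to\infty$, with $p/N\to\alpha\in[0,1]$ and $n/N\to\beta\in(0,1)$.
\end{itemize}
The noise level $\sigma\ge0$ is fixed and arbitrary.

\subsection{Main results}

Put $\tau(\alpha):=\int_\alpha^1t^{-\kappa}\dd t$. For $\alpha<\beta$, define
\[
\R_\kappa(\alpha,\sigma):=\bigl(N^{1-\kappa}\tau(\alpha)+\sigma^2\bigr)\frac{\beta}{\beta-\alpha},
\qquad
h_\kappa(\alpha):=\frac\beta\alpha-\int_\alpha^1t^{\kappa-2}\dd t-1 .
\]

\begin{theorem}\label{thm:under}
Assume A.1 and A.2 with $\alpha<\beta$ and $\tau(\alpha)<\infty$. Then $\E_{w,\theta}[\Err]\simeq\R_\kappa(\alpha,\sigma)$. The function $h_\kappa$ has exactly one zero $\alpha^*$ in $(0,\beta)$. The function $\R_\kappa(\cdot,0)$ decreases up to $\alpha^*$ and increases on $(\alpha^*,\beta)$, and its minimum is $N^{1-\kappa}\beta(\alpha^*)^{-\kappa}$.
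\end{theorem}

The condition $\tau(\alpha)<\infty$ only excludes $\alpha=0$ with $\kappa\ge1$, where the formula is infinite.

For $\alpha>\beta$ and $z\le0$, let $m_\kappa(z)$ be the smallest positive solution $m$ of
\begin{equation}\label{eq:mz}
-z=\frac1m-\frac1\beta\int_{\alpha^{-\kappa}}^\infty\frac{\dd t}{\kappa t^{1/\kappa}(1+tm)},
\end{equation}
and define
\[
\R_\kappa(\alpha,\sigma):=N^{1-\kappa}\frac{\beta}{m_\kappa(0)}
+\bigl(N^{1-\kappa}\tau(\alpha)+\sigma^2\bigr)\frac{m_\kappa'(0)}{m_\kappa(0)^2}.
\]

\begin{theorem}\label{thm:over}
Assume A.1 and A.2 with $\alpha>\beta$. Then $m_\kappa(0)$ and $m_\kappa'(0)$ exist and are positive, and $\E_{w,\theta}[\Err]\simeq\R_\kappa(\alpha,\sigma)$.
\end{theorem}

\begin{theorem}\label{thm:compare}
The ratio $\R_\kappa(1,0)/\R_\kappa(\alpha^*,0)$ does not depend on $N$ and is less than $1$. Also, $\R_\kappa(\alpha,0)/\R_\kappa(1,0)\to\infty$ as $\alpha\uparrow\beta$.
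\end{theorem}

Appendix~\ref{app:noise} records how noise affects the best choice of $\alpha$.

\subsection{Proof of Theorem~\ref{thm:under}}\label{sec:under}

We begin with the usual decomposition of the risk, which holds for every $p$ and every spectrum. Let $\Pi:=X_P^+X_P$ be the projection onto the row space of $X_P$, and set
\[
B:=\tr\bigl(\Sigma_P(I-\Pi)\bigr),\qquad
\psi:=\|\Sigma_P^{1/2}X_P^+\|_F^2,\qquad
T:=\sum_{j>p}\lambda_j .
\]

\begin{lemma}\label{lem:decomp}
$\E_{w,\theta}[\Err]=B+(T+\sigma^2)(1+\psi)+\Delta$, where $\E[\Delta^2\mid X_P]\le2\psi^2\sum_{j>p}\lambda_j^2$.
\end{lemma}

\begin{proof}
We have $\hat\theta_P-\theta_P=-(I-\Pi)\theta_P+X_P^+(X_{P^c}\theta_{P^c}+w)$, and $\theta_P,\theta_{P^c},w$ are uncorrelated. With $Q:=(X_P^+)^\top\Sigma_PX_P^+$, whose trace is $\psi$, this gives
\[
\E_{w,\theta}[\Err]=\sigma^2+T+B+\sigma^2\psi+\sum_{j>p}\lambda_jz_j^\top Qz_j .
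\]
Given $X_P$, the variables $z_j^\top Qz_j$ for $j>p$ are independent, with mean $\psi$ and variance $2\tr Q^2\le2\psi^2$.
\end{proof}

In particular, for any scaling $c_N>0$,
\begin{equation}\label{eq:negligible}
\psi=\Op(1)\ \text{ and }\ \max_{j>p}c_N\lambda_j=O(1)
\quad\Longrightarrow\quad \Delta=\Op(\sqrt N/c_N)=\op(N/c_N).
\end{equation}
Under A.1 and A.2 with $\alpha>0$, the second hypothesis holds for $c_N=N^\kappa$. Comparing the sum $T$ with an integral also gives $N^{\kappa-1}T\to\tau(\alpha)$ whenever $\tau(\alpha)<\infty$.

We need one standard fact. If $G$ is an $a\times b$ standard Gaussian matrix with $a\le b$, and $v$ is a fixed unit vector, then
\begin{equation}\label{eq:chi}
1/\bigl(v^\top(GG^\top)^{-1}v\bigr)\ \text{ has the law }\ \chi^2_{b-a+1}.
\end{equation}
Indeed, by rotation we may take $v=e_1$, and then the left side is the squared distance from the first row of $G$ to the span of the others. Recall also that $\E(\chi^2_d)^{-\ell}=\prod_{i=1}^\ell(d-2i)^{-1}$ for $2\ell<d$.

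Now let $\alpha<\beta$. For large $N$ we have $\Pi=I$, so $B=0$, and $\psi=\tr(Z^\top Z)^{-1}$ with $Z=[z_1|\cdots|z_p]$. By \eqref{eq:chi}, each of the $p$ diagonal entries in this trace has mean $1/(n-p-1)$ and standard deviation $O(n^{-3/2})$. Hence, whatever the spectrum,
\begin{equation}\label{eq:under}
B=0,\qquad 1+\psi\pto\frac{\beta}{\beta-\alpha}.
\end{equation}
If $\alpha>0$, then $\Delta$ is negligible by \eqref{eq:negligible}. If $\alpha=0$, then $\Delta=\Op(\psi T)=\op(T)$. Lemma~\ref{lem:decomp} now gives the risk formula.

The derivative of $\tau(\alpha)/(\beta-\alpha)$ is $H(\alpha)/(\beta-\alpha)^2$, where
\[
H(\alpha):=\tau(\alpha)-(\beta-\alpha)\alpha^{-\kappa}=-\alpha^{1-\kappa}h_\kappa(\alpha);
\]
the second equality comes from substituting $t\mapsto\alpha/t$ in $\tau(\alpha)$. The derivative $H'(\alpha)=\kappa(\beta-\alpha)\alpha^{-\kappa-1}$ is positive on $(0,\beta)$ and is not integrable at $0$. So $H$ increases from $-\infty$ to $\tau(\beta)>0$ and has exactly one zero $\alpha^*$. There $\tau(\alpha^*)/(\beta-\alpha^*)=(\alpha^*)^{-\kappa}$, which gives the minimum. \qed

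\subsection{Proof of Theorem~\ref{thm:over}}\label{sec:over}

We compute $B$ and $\psi$ under a condition on the spectrum that will also serve in Section~\ref{sec:general}.

\begin{proposition}\label{prop:main}
Let $n\to\infty$ with $p=O(n)$, and put $t_j:=c_N\lambda_j$ for some $c_N>0$. Suppose that $\mu$ is a finite measure on $(0,\infty)$ of mass greater than $1$, and that
\begin{equation}\label{eq:spec}
\frac1n\sum_{j\le p}\phi(t_j)\to\int\phi\dd\mu
\quad\text{for all bounded continuous $\phi$ on $[0,\infty)$ with $\phi(0)=0$.}
\end{equation}
Let $\Phi(x):=\int\frac{tx}{1+tx}\dd\mu(t)$, and let $m$ be the positive solution of $\Phi(m)=1$. Then
\[
\frac{c_NB}{n}\pto\frac1m,\qquad 1+\psi\pto\frac{1}{m\,\Phi'(m)} .
\]
\end{proposition}

The solution $m$ exists and is unique, because $\Phi$ increases from $0$ to the mass of $\mu$ with derivative $\Phi'(x)=\int t(1+tx)^{-2}\dd\mu(t)>0$.

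\begin{proof}
Put $u_j:=z_j/\sqrt n$, and for $j\le p$ define
\[
A:=\sum_{i\le p}t_iu_iu_i^\top=\frac{c_N}{n}X_PX_P^\top,\qquad A_j:=A-t_ju_ju_j^\top .
\]
Since $\mu$ has mass greater than $1$, \eqref{eq:spec} provides $\eta,\epsilon>0$ such that, for large $N$,
\begin{equation}\label{eq:many}
\text{every $A_j$ contains at least $(1+\epsilon)n$ terms with $t_i\ge\eta$.}
\end{equation}
In particular $A$ and the $A_j$ are almost surely invertible. Let
\[
q_j:=u_j^\top A_j^{-1}u_j,\qquad r_j:=u_j^\top A_j^{-2}u_j,\qquad a_k:=\tfrac1n\tr A^{-k}\quad(k=1,2).
\]

\emph{Step 1: four identities.}
The Sherman--Morrison formula gives $A^{-1}u_j=A_j^{-1}u_j/(1+t_jq_j)$. Therefore $\Pi_{jj}=t_ju_j^\top A^{-1}u_j=t_jq_j/(1+t_jq_j)$. Since $\tr\Pi=n$ and $B=\sum_{j\le p}\lambda_j(1-\Pi_{jj})$,
\begin{equation}\label{eq:first}
1=\frac1n\sum_{j\le p}\frac{t_jq_j}{1+t_jq_j},
\qquad
\frac{c_NB}{n}=\frac1n\sum_{j\le p}\frac{t_j}{1+t_jq_j}.
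\end{equation}
Next, $\tr A^{-1}=\tr(A^{-2}A)=\sum_{j\le p}t_j\|A^{-1}u_j\|^2$, and the $j$th row of $\Sigma_P^{1/2}X_P^+$ is $t_ju_j^\top A^{-1}/\sqrt n$. Hence
\begin{equation}\label{eq:second}
a_1=\frac1n\sum_{j\le p}\frac{t_jr_j}{(1+t_jq_j)^2},
\qquad
\psi=\frac1n\sum_{j\le p}\frac{t_j^2r_j}{(1+t_jq_j)^2}.
\end{equation}
Lemma~\ref{lem:conc} below shows that $q_j$ and $r_j$ hardly depend on $j$:
\begin{equation}\label{eq:conc}
\max_{j\le p}|q_j-a_1|\pto0,\qquad \max_{j\le p}|r_j-a_2|\pto0 .
\end{equation}

\emph{Step 2: the parameter $m$.}
Fix $0<x<m<x'$, so that $\Phi(x)<1<\Phi(x')$. The summands in the first identity of \eqref{eq:first} increase with $q_j$. By \eqref{eq:spec}, for large $N$ the $q_j$ therefore cannot all be at most $x$, and cannot all be at least $x'$. Together with \eqref{eq:conc}, this gives $a_1\pto m$ and $\max_j|q_j-m|\pto0$.

\emph{Step 3: bias and variance.}
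Whatever the size of $t_j$,
\[
\Bigl|\frac{1+t_jq_j}{1+t_jm}-1\Bigr|\le\frac{|q_j-m|}{m}.
\]
Also $a_2\ge a_1^2$ by Cauchy--Schwarz, so $\max_j|r_j/a_2-1|\pto0$. All summands in \eqref{eq:first} and \eqref{eq:second} are nonnegative. Replacing every $q_j$ by $m$ and every $r_j$ by $a_2$ thus changes each sum by a factor $1+\op(1)$, after which \eqref{eq:spec} applies. The second identity in \eqref{eq:first} gives
\[
\frac{c_NB}{n}\pto\int\frac{t}{1+tm}\dd\mu=\frac{\Phi(m)}{m}=\frac1m .
\]
In the ratio of the two identities in \eqref{eq:second}, the factor $a_2$ cancels. Using $a_1\pto m$, we obtain
\[
1+\psi\pto1+m\,\frac{\int t^2(1+tm)^{-2}\dd\mu}{\int t(1+tm)^{-2}\dd\mu}
=\frac{\int t(1+tm)^{-1}\dd\mu}{\Phi'(m)}=\frac1{m\,\Phi'(m)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conc}
If $p=O(n)$ and \eqref{eq:many} holds, then \eqref{eq:conc} holds.
\end{lemma}

\begin{proof}
Let $K_j:=\|A_j^{-1}\|$. By \eqref{eq:many}, $A_j\succeq\eta\,GG^\top/n$ for a standard Gaussian matrix $G$ with $n$ rows and at least $(1+\epsilon)n$ columns. Hence $\E K_j^8=O(1)$ uniformly in $j$. (This standard bound is derived from \eqref{eq:chi} in Appendix~\ref{app:wishart}.)

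Fix $k\in\{1,2\}$ and condition on $A_j$, which is independent of $u_j$. In an eigenbasis of $A_j$, the difference $u_j^\top A_j^{-k}u_j-\frac1n\tr A_j^{-k}$ is a sum of $n$ independent centered $\chi_1^2$ variables with coefficients at most $K_j^k/n$. Its conditional fourth moment is therefore $O(K_j^{4k}/n^2)$.

The matrix $D:=A_j^{-1}-A^{-1}$ has rank one and satisfies $0\preceq D\preceq A_j^{-1}$. So
\[
0\le\tr A_j^{-1}-\tr A^{-1}\le K_j,\qquad
0\le\tr A_j^{-2}-\tr A^{-2}=\tr\bigl(D(A_j^{-1}+A^{-1})\bigr)\le2K_j^2 .
\]
It follows that $\E(u_j^\top A_j^{-k}u_j-a_k)^4=O(n^{-2})$ uniformly in $j$. Summing over $j\le p$ gives $\E\max_j(u_j^\top A_j^{-k}u_j-a_k)^4=O(1/n)$.
\end{proof}

To deduce Theorem~\ref{thm:over}, take $c_N=N^\kappa$, so that $t_j=(j/N)^{-\kappa}$. The left side of \eqref{eq:spec} is a Riemann sum with limit $\beta^{-1}\int_0^\alpha\phi(u^{-\kappa})\dd u$. Thus $\mu$ has density $(\beta\kappa)^{-1}t^{-1-1/\kappa}$ on $[\alpha^{-\kappa},\infty)$ and mass $\alpha/\beta>1$.

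After multiplication by its unknown, equation \eqref{eq:mz} reads $\Phi(x)-zx=1$. For $z\le0$ the left side increases strictly in $x$ from $0$ to a limit above $1$, so there is exactly one positive solution. Hence $m_\kappa(0)=m$, and the implicit function theorem gives $m_\kappa'(0)=m/\Phi'(m)>0$. Proposition~\ref{prop:main} now says that
\[
B\simeq N^{1-\kappa}\frac{\beta}{m_\kappa(0)},\qquad 1+\psi\pto\frac{m_\kappa'(0)}{m_\kappa(0)^2}.
\]
By Lemma~\ref{lem:decomp} and \eqref{eq:negligible}, the risk is $\R_\kappa(\alpha,\sigma)+\op(N^{1-\kappa}+\sigma^2)$. This proves the theorem, since $\R_\kappa(\alpha,\sigma)$ is of order $N^{1-\kappa}+\sigma^2$. \qed

\subsection{Proof of Theorem~\ref{thm:compare}}\label{sec:compare}

Let $m$ be the value of $m_\kappa(0)$ when the selected fraction is $1$, so that $\R_\kappa(1,0)=N^{1-\kappa}\beta/m$. We use the bound $t/(1+tm)<\min(1/m,t)$, which also underlies the proof of \cite[Theorem~4(iii)]{XH}. For every $\alpha\in(0,\beta)$, the equation $\Phi(m)=1$ gives
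\begin{equation}\label{eq:compare}
\frac\beta m=\int_0^1\frac{u^{-\kappa}}{1+u^{-\kappa}m}\dd u<\frac\alpha m+\tau(\alpha),
\qquad\text{that is,}\qquad \frac1m<\frac{\tau(\alpha)}{\beta-\alpha}.
\end{equation}
So $\R_\kappa(1,0)<\R_\kappa(\alpha,0)$, and both sides are constant multiples of $N^{1-\kappa}$. The last claim of the theorem holds because $\tau(\beta)>0$. \qed

\section{Analysis under general eigenvalue decay}\label{sec:general}

We now select the variables with $\lambda_j\ge\nu_N$, and replace A.1 and A.2 by the following.
\begin{itemize}
\item[\textbf{B.1}] For some $c_N>0$, the empirical distribution of the $c_N\lambda_j$ converges weakly to $(1-\delta)F_0+\delta F_1$, where $0<\delta\le1$. Here $F_0$ is the point mass at $0$, and $F_1$ has a density $f$ that is continuous on its support. That support is $[\eta_1,\eta_2]$ or $[\eta_1,\infty)$, with $\eta_1>0$.
\item[\textbf{B.2}] $c_N\nu_N\to\nu\in[0,\infty)$ and $n/N\to\beta\in(0,\delta)$.
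\end{itemize}
For $\nu=0$ we also allow the choice $p=\lfloor\delta N\rfloor$ made in~\cite{XH}. The bound on $\|\Sigma\|$ assumed there is not needed. Put
\[
\alpha_f(\nu):=\delta\int_\nu^\infty f(t)\dd t,\qquad
\tau_f(\nu):=\delta\int_0^\nu tf(t)\dd t,\qquad
h_f(\nu):=\nu\bigl(\beta-\alpha_f(\nu)\bigr)-\tau_f(\nu),
\]
and let $\nu_b>\eta_1$ be the solution of $\alpha_f(\nu_b)=\beta$.

\begin{theorem}\label{thm:general}
Assume B.1 and B.2.
\begin{itemize}
\item[(i)] If $\nu>\nu_b$, then
\[
\E_{w,\theta}[\Err]\simeq\R_f(\nu,\sigma):=\Bigl(\frac N{c_N}\tau_f(\nu)+\sigma^2\Bigr)\frac{\beta}{\beta-\alpha_f(\nu)} .
\]
If $h_f$ has a zero $\nu^*$ in $(\nu_b,\infty)\cap\operatorname{supp}f$, then this zero is unique and minimizes $\R_f(\cdot,0)$ over $(\nu_b,\infty)$, with value $N\beta\nu^*/c_N$. Otherwise the infimum is $\R_f(\infty,0)=N\tau_f(\infty)/c_N$, and we set $\nu^*:=\infty$.
\item[(ii)] If $0\le\nu<\nu_b$, then $\beta=\delta\int_\nu^\infty\frac{tf(t)}{s+t}\dd t$ has exactly one solution $s>0$, and
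\[
\E_{w,\theta}[\Err]\simeq\R_f(\nu,\sigma):=\frac{N\beta}{c_N}s
+\Bigl(\frac N{c_N}\tau_f(\nu)+\sigma^2\Bigr)\frac{\beta}{\delta s\int_\nu^\infty\frac{tf(t)}{(s+t)^2}\dd t}.
\]
\item[(iii)] The ratio $\R_f(\eta_1,0)/\R_f(\nu^*,0)$ does not depend on $N$ and is less than $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t_j=c_N\lambda_j$. The limit in B.1 has no atom in $(0,\infty)$, and the test functions in \eqref{eq:spec} vanish at $0$. Weak convergence therefore gives \eqref{eq:spec} with $\mathrm{d}\mu=(\delta/\beta)f(t)\dd t$ on $(\nu,\infty)$, a measure of mass $\alpha_f(\nu)/\beta$. The omitted $t_j$ are bounded, so it also gives $c_NT/N\to\tau_f(\nu)$, and \eqref{eq:negligible} applies whenever $\psi=\Op(1)$.

The same facts hold with $\nu=0$ for $p=\lfloor\delta N\rfloor$. In that case the omitted $t_j$ are eventually less than any $M$ with $\alpha_f(M)<\delta$. Moreover, for each $\epsilon\in(0,\eta_1)$, the selected set differs from $\{j:t_j\ge\epsilon\}$ in $o(N)$ indices.

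(i) Here $p/N\to\alpha_f(\nu)<\beta$ and $\tau_f(\nu)>0$, so the formula follows from Lemma~\ref{lem:decomp} and \eqref{eq:under}. Except possibly at $\eta_2$, the derivative of $\tau_f/(\beta-\alpha_f)$ is $\delta fh_f/(\beta-\alpha_f)^2$. We have $h_f(\nu_b)<0$, and $h_f'=\beta-\alpha_f>0$ on $(\nu_b,\infty)$. If $h_f$ vanishes at a point $\nu^*$ of the support, the minimum is attained there, and $\tau_f(\nu^*)/(\beta-\alpha_f(\nu^*))=\nu^*$. If not, $\R_f(\cdot,0)$ is nonincreasing.

(ii) Here $\mu$ has mass greater than $1$. With $s=1/m$, the equation $\Phi(m)=1$ is the stated equation for $s$, and $m\Phi'(m)=\int st(s+t)^{-2}\dd\mu$. Apply Proposition~\ref{prop:main} and Lemma~\ref{lem:decomp}.

(iii) Let $s$ be the solution for $\nu=\eta_1$, so that $\R_f(\eta_1,0)=N\beta s/c_N$. As in \eqref{eq:compare},
\[
\beta s=\delta\int_{\eta_1}^\infty\frac{st}{s+t}f(t)\dd t<s\,\alpha_f(\nu^*)+\tau_f(\nu^*).
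\]
Hence $s<\tau_f(\nu^*)/(\beta-\alpha_f(\nu^*))$, which is the claim.
\end{proof}

\section{Discussion}

The only probabilistic input to Proposition~\ref{prop:main} is Lemma~\ref{lem:conc}. That lemma asks that somewhat more than $n$ of the rescaled eigenvalues stay away from zero, and places no condition on the large ones. For this reason a power law is no harder to treat than a bounded spectrum.

The isotropic prior matters in one place: it makes the bias depend only on the diagonal of $\Pi$. For a fixed $\theta$, the off-diagonal entries would have to be controlled as well; see~\cite{CM,MS,HX} for such results. Like~\cite{XH}, we assume that $\Sigma$ is known, and we leave out the threshold $\alpha=\beta$, where \eqref{eq:many} fails.

\appendix

\section{The moment bound used in Lemma~\ref{lem:conc}}\label{app:wishart}

The following bound is well known; see, for example,~\cite{HMT}. We include a proof so that the paper depends on no outside estimate. The idea of testing the inverse against an independent Gaussian vector is from Sankar, Spielman and Teng~\cite{SST}.

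\begin{lemma}
Fix $\epsilon>0$. If $G$ is an $n\times L$ standard Gaussian matrix with $L\ge(1+\epsilon)n$, then $\E\|(GG^\top/n)^{-1}\|^8$ is bounded, for large $n$, by a constant depending only on $\epsilon$.
\end{lemma}

\begin{proof}
Put $W:=GG^\top$, $d:=L-n+1\ge\epsilon n$ and $\ell:=\lfloor d/4\rfloor$. Let $g\sim\mathcal N(0,I_n)$ be independent of $G$. Given $W$, we have $g^\top W^{-1}g\ge\|W^{-1}\|\xi^2$, where $\xi\sim\mathcal N(0,1)$ is the component of $g$ along a top eigenvector of $W^{-1}$. Note that $\E\xi^{2\ell}\ge\ell!\ge(\ell/e)^\ell$. Given $g$, the variable $g^\top W^{-1}g$ has the law of $\|g\|^2/\chi^2_d$, by \eqref{eq:chi}. Therefore
\[
(\ell/e)^\ell\,\E\|W^{-1}\|^\ell\le\E(g^\top W^{-1}g)^\ell
=\prod_{i=1}^\ell\frac{n+2i-2}{d-2i}\le\Bigl(\frac{n+d/2}{d/2}\Bigr)^\ell\le(1+2/\epsilon)^\ell .
\]
For large $n$ we have $\ell\ge\max(8,\epsilon n/8)$, and so $(\E\|nW^{-1}\|^8)^{1/8}\le(8e/\epsilon)(1+2/\epsilon)$.
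\end{proof}

\section{The best number of variables under polynomial decay with noise}\label{app:noise}

Theorems~\ref{thm:under} and~\ref{thm:over} already contain the risk formulas of \cite[Theorem~5]{XH}. The remaining conclusions of that theorem follow from them. Fix $\sigma>0$.

If $\kappa<1$, then $\R_\kappa(\alpha,\sigma)/\R_\kappa(\alpha,0)\to1$ at $\alpha=1$. The same holds uniformly over $\alpha<\beta$, because $\tau(\alpha)\ge\tau(\beta)>0$. So $\alpha^*$ is asymptotically optimal below the threshold, and Theorem~\ref{thm:compare} gives $\limsup_N\R_\kappa(1,\sigma)/\min_{\alpha<\beta}\R_\kappa(\alpha,\sigma)<1$.

If $\kappa=1$, the derivative of $\R_1(\cdot,\sigma)$ on $(0,\beta)$ has the sign of $H+\sigma^2=\sigma^2-h_1$. The minimizer on this interval is therefore the unique solution $\alpha$ of $h_1(\alpha)=\sigma^2$, and the minimum is $\beta/\alpha$.

If $\kappa>1$, then $\R_\kappa(\alpha,\sigma)$ tends to $\sigma^2\beta/(\beta-\alpha)$ for $0<\alpha<\beta$, and to $\sigma^2/(m\Phi'(m))$ for $\alpha>\beta$. Both limits exceed $\sigma^2$, the second because $m\Phi'(m)<\Phi(m)=1$. For $\alpha=0$ we have $B=0$, $T\to0$ and $\psi\pto0$, so the risk tends to $\sigma^2$ by Lemma~\ref{lem:decomp}. Thus $\alpha=0$ is the best choice.

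\end{document}
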